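\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}

\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}\newcommand{\cV}{\mathcal V}
\newcommand{\bC}{\mathbf C}\newcommand{\bP}{\mathbf P}
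\newcommand{\bR}{\mathbf R}\newcommand{\bZ}{\mathbf Z}
\newcommand{\fd}{\mathfrak d}\newcommand{\fs}{\mathfrak s}
\newcommand{\dd}{\mathrm d}\newcommand{\eps}{\varepsilon}
\newcommand{\dsl}{d_{\mathrm{slice}}}
\DeclareMathOperator{\Stab}{Stab}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rep}{rep}\DeclareMathOperator{\fmod}{mod}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Deformed masses and the topology of the space of stability conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Bridgeland's metric is bi-Lipschitz equivalent to the uniform metric defined by any two deformed mass functions. We then ask when pointwise convergence suffices. The mass measures of finitely many objects determine the topology at every algebraic stability condition, and for acyclic quivers the log central charge map and the Thurston map are homeomorphisms onto their images. In general they are not. We disprove the embedding conjecture of Bapat--Deopurkar--Licata on a ruled surface and, with the support lattice fixed, on a category with a classical generator.
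\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A stability condition on a triangulated category $\cD$ breaks every object into semistable pieces, each with a mass and a phase. Bridgeland's metric \cite{Br07} on the space $\Stab(\cD)$ measures the largest change, over all objects, in the logarithm of the total mass $m$ and in the extreme phases $\phi^\pm$. The enlargements of $\Stab(\cD)/\bC$ in \cite{BDL,HLR25} use the deformed masses $m^t(E)$ of \cite{DHKK}. A factor of very small mass can move $\phi^\pm(E)$ a long way while barely affecting $m^t(E)$, so it is not clear how much of Bridgeland's topology the deformed masses detect.

Our starting point is the work of Halpern-Leistner and Robotis \cite{HLR26}. Write $\fd$ for the set of isomorphism classes of non-zero objects. They show that the map $\dd m$ recording the mass measures of all objects, and the log central charge maps $\ell^t:\Stab(\cD)\to\bC^\fd$, are continuous injections. Their embedding theorem \cite[Thm.~C]{HLR26} says that $\dd m$ is a homeomorphism onto its image for a ``strong'' topology, whose definition includes uniform convergence of $\log m$, $\phi^+$ and $\phi^-$. They ask when $\ell^0$ is an embedding for the product topology.

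This is closely related to a conjecture of Bapat--Deopurkar--Licata \cite[\S1.2.1]{BDL}, that a product of projectivized deformed masses embeds $\Stab(\cD)/\bC$ in a product of projective spaces. We call this product the \emph{Thurston map}. It is always injective when there are at least two factors. It is known to be an embedding for the 2-Calabi--Yau categories of types $A_2$ and $\widehat A_1$ \cite{BDL}, for curves of positive genus \cite{KKO}, and for generic analytic K3 surfaces \cite{Deo}.

In this introduction every stability condition has the support property for some lattice; see Section~\ref{S:def} for the definitions. Our first result holds for every $\cD$. It says that $\phi^+$ and $\phi^-$ can be replaced in the embedding theorem by a single deformed phase. Put $d^t(\sigma,\tau)=\sup_{E\in\fd}\lvert\log (m^t_\sigma(E)/m^t_\tau(E))\rvert$.

\begin{introthm}[= Theorem~\ref{T:descent} + Corollary~\ref{C:lipschitz}]\label{T:A}
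For $s<t$, all $\sigma,\tau\in\Stab(\cD)$ and all $E\in\fd$,
\[
\lvert\phi^\pm_\sigma(E)-\phi^\pm_\tau(E)\rvert\le\frac{d^s(\sigma,\tau)+d^t(\sigma,\tau)}{t-s}.
\]
Consequently $d^s+d^t$ is bi-Lipschitz equivalent to Bridgeland's metric, with constants depending only on $s$ and $t$. For $t\neq0$, the map $\ell^t$ is a bi-Lipschitz embedding for the uniform metric on $\bC^\fd$.
\end{introthm}

The displayed inequality is sharp. The rest of the paper concerns the removal of uniformity. Call $\sigma$ \emph{algebraic} if some heart $\cP_\sigma(\theta,\theta+1]$ has finite length and finitely many simple objects. When $\cD$ has a classical generator, this just means that the phases of $\sigma$ are not dense.

\begin{introthm}[= Theorem~\ref{T:algebraic}]\label{T:B}
Let $\sigma$ be algebraic, with simple objects $S_1,\dots,S_n$, and let $s\neq t$. A net in $\Stab(\cD)$ converges to $\sigma$ if and only if the mass measures of $S_1,\dots,S_n$ converge weakly to those for $\sigma$, if and only if the $2n$ numbers $\ell^s(S_i),\ell^t(S_i)$ converge to their values at $\sigma$.
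\end{introthm}

The net is not assumed to lie in the component of $\sigma$, nor to have a common support constant. The theorem applies, for instance, to the whole distinguished component for the 2-Calabi--Yau category of any connected loop-free quiver. One function $\ell^t$, or two projectivized masses, do not record how concentrated a mass measure is, and a further argument is needed for these.

\begin{introthm}[= Theorem~\ref{T:algebras} + Corollary~\ref{C:thurston}]\label{T:C}
Let $\cD=\cD^b(\fmod R)$ for a finite dimensional algebra $R$. Each map $\ell^t$, and each Thurston map with at least two factors and coordinates indexed by $\fd$, induces Bridgeland's topology at every algebraic stability condition. If $R$ is the path algebra of a connected acyclic quiver, they are homeomorphisms onto their images on $\Stab_{\mathrm K_0}(\cD)$ and $\Stab_{\mathrm K_0}(\cD)/\bC$ respectively, and the conjecture of \cite{BDL} holds for this space.
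\end{introthm}

Two factors are needed already for the Kronecker quiver \cite{KKO}. Finally, we show that uniformity cannot be removed in general.

\begin{introthm}[= Propositions~\ref{P:star}, \ref{P:generator} and \ref{P:surface}]\label{T:D}
In each of the following settings there is an example of a sequence $(\tau_n)$ and a stability condition $\sigma$ such that the mass measures of every object converge weakly to those for $\sigma$, but $\tau_n\not\to\sigma$ in $\Stab(\cD)/\bC$:
\begin{enumerate}
\item $\cD$ has finite dimensional graded Hom spaces, and the support lattice is fixed;
\item $\cD$ has a classical generator, and the support lattice is fixed;
\item $\cD$ is the derived category of a smooth projective surface.
\end{enumerate}
In particular, the conjecture of \cite{BDL} is false, whatever the number of factors.
\end{introthm}

Example (1) also answers \cite[Question~4.13]{HLR26}, on the continuity of $\phi^\pm$ in the Thurston topology, in the negative. Example (3) builds on a construction of Z.~Li \cite{Li}; there the support lattice of $\sigma$ is smaller than that of the $\tau_n$. Two cases that we do not settle are recorded in Question~\ref{Q:open}.

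\section{Definitions}\label{S:def}

Throughout, $k$ is an algebraically closed field and $\cD$ is an essentially small $k$-linear triangulated category. A pre-stability condition $\sigma=(Z,\cP)$ is a central charge with a compatible slicing \cite{Br07}. We write $E^{>a}$, $E^{\le a}$, etc., for the truncations of $E$ given by its Harder--Narasimhan (HN) filtration.

Given a surjection $v:\mathrm K_0(\cD)\to\Lambda$ onto a lattice of finite rank, $\sigma$ has the \emph{support property} if $Z$ factors through $v$ and $\lVert v(E)\rVert/\lvert Z(E)\rvert$ is bounded on semistable objects. Such $\sigma$ form the space $\Stab_\Lambda(\cD)$, and $\Stab(\cD)$ denotes the union of these spaces over all $v$. Its points are locally finite. Since $\Lambda$ is discrete, each of them satisfies
\begin{equation}\label{E:systole}
\inf\{\lvert Z(E)\rvert : E\text{ semistable}\}>0.
\end{equation}

\begin{defn}[\cite{DHKK,HLR26}]
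If $E\neq0$ has HN factors $E_i$ of phases $\phi_i$, its \emph{mass measure} is $\dd m_{\sigma,E}=\sum_i\lvert Z(E_i)\rvert\,\delta_{\phi_i}$. We put
\[
m^t_\sigma(E)=\int e^{t\theta}\,\dd m_{\sigma,E}(\theta),\qquad
\phi^t_\sigma(E)=\frac1t\log\frac{m^t_\sigma(E)}{m_\sigma(E)},\qquad
\ell^t_\sigma(E)=\log m_\sigma(E)+i\pi\phi^t_\sigma(E).
\]
Here $m=m^0$, and $\phi^0_\sigma(E)$ is the barycenter of $\dd m_{\sigma,E}$. We set $m^t_\sigma(0)=0$.
\end{defn}

Let $\dsl(\sigma,\tau)=\sup_{E\in\fd}\lvert\phi_\sigma^\pm(E)-\phi_\tau^\pm(E)\rvert$, with both signs included. Bridgeland's metric is $d=\max(\dsl,d^0)$. All metrics may take the value $\infty$. An element $z=x+i\pi y$ of $\bC$ acts isometrically on $\Stab(\cD)$, multiplying masses by $e^x$ and adding $y$ to phases. Thus
\begin{equation}\label{E:action}
m^t_{z\cdot\sigma}=e^{x+ty}m^t_\sigma .
\end{equation}
Let $\fs\subset\fd$ consist of the objects which are semistable for some stability condition. For $\mathfrak e\in\{\fs,\fd\}$ and $t_1<\dots<t_n$, the Thurston map is
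\[
\textstyle\prod_i m^{t_i}:\Stab(\cD)/\bC\to(\bP^{\mathfrak e})^n,\qquad \bP^{\mathfrak e}=(\bR^{\mathfrak e}\setminus0)/\bR^\times,
\]
where $\bR^{\mathfrak e}$ has the product topology. The conjecture in \cite{BDL} is made for $\mathfrak e=\fs$.

\begin{defn}
A continuous map $F$ is an \emph{embedding at} $x$ if every net $(x_\alpha)$ with $F(x_\alpha)\to F(x)$ converges to $x$.
\end{defn}

\subsection*{Ranks}
For $\theta\in\bR$, let $H_\theta:\cD\to\cP(\theta,\theta+1]$ be the cohomology functor. The function $\Im(e^{-i\pi\theta}Z(-))$ is additive and non-negative on this heart. For an object $E$ and a morphism $f$, define
\[
\rho^\sigma_\theta(E)=\Im\big(e^{-i\pi\theta}Z(H_\theta E)\big),\qquad
\rho^\sigma_\theta(f)=\Im\big(e^{-i\pi\theta}Z(\im H_\theta f)\big).
\]
Then $\rho_\theta(-[1])=\rho_{\theta-1}(-)$. Assigning ranks to morphisms is in the spirit of Chuang--Lazarev \cite{CL}. Part (3) below is a weighted form of Cauchy's formula for the length of a convex curve.

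\begin{lem}\label{L:ranks}
Let $E\xrightarrow{f}F\xrightarrow{g}G$ be an exact triangle. Then:
\begin{enumerate}
\item $\rho_\theta(E)=\int_{[\theta,\theta+1]}\sin\pi(\phi-\theta)\,\dd m_E(\phi)$;
\item $\rho_\theta(F)\le\rho_\theta(E)+\rho_\theta(G)$, and $\rho_\theta(f)+\rho_{\theta-1}(f)=\rho_\theta(F)+\rho_\theta(E[1])-\rho_\theta(G)$;
\item $\int_\bR e^{t\theta}\rho_\theta(E)\,\dd\theta=c_t\,m^t(E)$, where $c_t=\int_0^1e^{-tx}\sin\pi x\,\dd x>0$.
\end{enumerate}
Both $\rho_\theta(E)$ and $\rho_\theta(f)$ are continuous and compactly supported in $\theta$.
\end{lem}

\begin{proof}
Part (1) restates the definition, and (3) follows by integrating it. The long exact sequence gives $\rho_\theta(F)=\rho_\theta(f)+\rho_\theta(g)$. This and the same identity for the next two rotations of the triangle give (2). Continuity for objects follows from (1). For morphisms it follows from the recursion in (2), since $\rho_\theta(f)=0$ for $\lvert\theta\rvert\gg0$.
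\end{proof}

Parts (2) and (3) give the triangle inequality $m^t(F)\le m^t(E)+m^t(G)$ of \cite{Ik21,HLR26}. They also give the following equality case, which is due to \cite[\S3]{BDL}.

\begin{lem}\label{L:strict}
If a stable object $S$ is an iterated extension of non-zero objects $B_1,\dots,B_r$ and $m^t(S)=\sum_a m^t(B_a)$ for some $t$, then $r=1$.
\end{lem}

\begin{proof}
Let $\phi$ be the phase of $S$. The continuous function $\sum_a\rho_\theta(B_a)-\rho_\theta(S)$ is non-negative, and its integral against $e^{t\theta}$ is zero. So each $\rho_\theta(B_a)$ vanishes for $\theta\notin(\phi-1,\phi)$. By Lemma~\ref{L:ranks}(1), this forces $B_a\in\cP(\phi)$. But $S$ is simple in $\cP(\phi)$.
\end{proof}

\section{Uniform convergence of deformed masses}

An HN factor whose phase is far out of place must have small mass. We iterate this observation, alternating between the two stability conditions, until it contradicts \eqref{E:systole}.

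\begin{thm}\label{T:descent}
Let $\sigma,\tau\in\Stab(\cD)$, $s<t$ and $a,b\in\bR$. Suppose that $m^t_\sigma(A)\le e^am^t_\tau(A)$ for all $\tau$-semistable $A$, and that $m^s_\tau(B)\le e^bm^s_\sigma(B)$ for all $\sigma$-semistable $B$. Then for all $E\in\fd$,
\[
\phi^\pm_\sigma(E)-\phi^\pm_\tau(E)\le\eta:=\frac{a+b}{t-s}.
\]
\end{thm}

\begin{proof}
It suffices to show that $\Hom(\cP_\sigma(>\theta+\eta),\cP_\tau(\le\theta))=0$ for all $\theta$. Indeed, this gives $\cP_\tau(\le\theta)\subset\cP_\sigma(\le\theta+\eta)$ and $\cP_\sigma(>\theta+\eta)\subset\cP_\tau(>\theta)$, which are the two inequalities.

Suppose instead that $\Hom(B_0,A_0)\ne0$, where $B_0\in\cP_\sigma(\phi_0)$, $A_0\in\cP_\tau(\psi_0)$ and $\phi_0-\psi_0>\eta$. Inductively, let $B_{n+1}$ be the $\sigma$-HN factor of $A_n$ of highest phase $\phi_{n+1}$, and let $A_{n+1}$ be the $\tau$-HN factor of $B_{n+1}$ of lowest phase $\psi_{n+1}$. The canonical maps $B_{n+1}\to A_n$ and $B_{n+1}\to A_{n+1}$ are non-zero. Since $\Hom(B_n,A_n)\neq0$ we have $\phi_{n+1}\ge\phi_n$, and since $\Hom(B_{n+1},A_n)\ne0$ we have $\psi_{n+1}\le\psi_n$. The deformed mass of an HN factor is at most that of the object, so
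\begin{align*}
m^s_\sigma(B_{n+1})&\le e^{-(t-s)\phi_{n+1}}m^t_\sigma(A_n)\le e^{a-(t-s)(\phi_{n+1}-\psi_n)}\,m^s_\tau(A_n),\\
m^s_\tau(A_{n+1})&\le m^s_\tau(B_{n+1})\le e^b\,m^s_\sigma(B_{n+1}).
\end{align*}
As $a+b-(t-s)(\phi_0-\psi_0)<0$, both $m^s_\tau(A_n)$ and $m^s_\sigma(B_n)$ tend to zero. If $s\ge0$, then $m^s_\sigma(B_n)\ge e^{s\phi_0}m_\sigma(B_n)$. If $s\le0$, then $m^s_\tau(A_n)\ge e^{s\psi_0}m_\tau(A_n)$. Either way, we contradict \eqref{E:systole}.
\end{proof}

\begin{cor}\label{C:lipschitz}
For $s<t$, we have $\dsl\le(d^s+d^t)/(t-s)$ on $\Stab(\cD)$, and
\[
\frac{d^s+d^t}{2+\lvert s\rvert+\lvert t\rvert}\ \le\ d\ \le\ \Big(1+\frac{1+\lvert s\rvert}{t-s}\Big)(d^s+d^t).
\]
For any $t\ne0$, the map $\ell^t:\Stab(\cD)\to\bC^\fd$ is a bi-Lipschitz embedding for the uniform metric.
\end{cor}

\begin{proof}
The first inequality is Theorem~\ref{T:descent}, applied to $(\sigma,\tau)$ and to $(\tau,\sigma)$. Next, let $u,w\in\bR$ and let $E$ be $\sigma$-semistable of phase $\phi$. Its $\tau$-HN phases lie within $\dsl$ of $\phi$, so
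\[
m^w_\tau(E)\le e^{(w-u)\phi+\lvert w-u\rvert\dsl}\,m^u_\tau(E)\le e^{d^u+\lvert w-u\rvert\dsl}\,m^w_\sigma(E).
\]
By the triangle inequality, the outer inequality holds for all $E$. By symmetry, $d^w\le d^u+\lvert w-u\rvert\dsl$. Taking $u=0$ gives the lower bound for $d$, and taking $(u,w)=(s,0)$ gives the upper bound. Finally, for $t\ne0$, $\ell^t$ is an invertible real linear function of $(\log m,\log m^t)$.
\end{proof}

\begin{rem}
The bound on $\dsl$ is attained when $\tau=(-sy+i\pi y)\cdot\sigma$. By \eqref{E:action}, the $\bC$-action rescales $m^s$ and $m^t$ independently. So the distance between the orbits of $\sigma$ and $\tau$ is comparable to the sum of the oscillations of $\log(m^s_\sigma/m^s_\tau)$ and $\log(m^t_\sigma/m^t_\tau)$. By the triangle inequality, these may be computed on $\fs$. Thus the Thurston map with two factors is always an embedding for Hilbert's projective metric.
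\end{rem}

\section{Algebraic stability conditions}\label{S:algebraic}

\begin{defn}
A stability condition $\sigma$ is \emph{algebraic} if some heart $\cA=\cP_\sigma(\theta,\theta+1]$ has finite length and finitely many simple objects $S_1,\dots,S_n$.
\end{defn}

The $S_i$ are stable, and all phases in $\cA$ lie between the smallest and the largest of their phases. In particular the phases of $\sigma$ are not dense. Acting by $\bC$, we will always arrange that $\cA=\cP_\sigma(0,1]$ and $\Im Z_\sigma(S_i)>0$ for all $i$. Conversely, if the phases of $\sigma$ avoid a neighborhood of $0$, then $\cP_\sigma(0,1]$ has finite length by \eqref{E:systole}. If there is a classical generator, every simple object occurs in its cohomology, so $\sigma$ is algebraic.

Refining the cohomology filtration of $X\in\cD$ by composition series gives
\begin{equation}\label{E:series}
0=X_0\to X_1\to\dots\to X_L=X,\qquad \Cone(X_{a-1}\to X_a)=S_{i_a}[j_a],\qquad j_1\ge\dots\ge j_L.
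\end{equation}
We call the $S_{i_a}[j_a]$ the \emph{composition factors} of $X$, and $L=L(X)$ its \emph{length}. The next lemma shows that if the $S_i$ almost lie in the heart of $\tau$, as measured by mass, then they lie in it.

\begin{lem}\label{L:rigid}
Let $\tau$ be a pre-stability condition and write $\rho=\rho^\tau_0$. Put
\[
w=\min_i\rho(S_i),\qquad \eps=\sum_i\sum_{j\neq0}\rho(S_i[j]).
\]
If $w>4\eps$, then $\cP_\tau(0,1]=\cA$.
\end{lem}

\begin{proof}
For $j\neq0$ let $\eps_j=\max_i\rho(S_i[j])$, so that $\sum_j\eps_j\le\eps$. For $M\in\cA$, subadditivity gives $\rho(M[j])\le\eps_jL(M)$. The function $\Im Z_\tau(M)=\sum_j(-1)^j\rho(M[j])$ is additive and is at least $w-\eps$ on each $S_i$. Hence
\[
\rho(M)\ge(w-2\eps)L(M).
\]
Now let $X\in\cD$ have cohomology filtration with factors $M_j[j]$, where $M_j\in\cA$. By the truncation triangles, $M_j$ is an iterated extension of $X[-j]$, the objects $M_l[l-j+1]$ for $l>j$, and the objects $M_l[l-j-1]$ for $l<j$. Therefore
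\[
(w-2\eps)L(M_j)\le\rho(X[-j])+\sum_{l>j}\eps_{l-j+1}L(M_l)+\sum_{l<j}\eps_{l-j-1}L(M_l).
\]
Summing over $j$ gives $\sum_j\rho(X[j])\ge(w-3\eps)L(X)$, which exceeds $\eps$ unless $X=0$.

Apply this to $X=S_i^{>1}\oplus S_i^{\le0}$, with truncations taken for $\tau$. Here $\sum_j\rho(X[j])=\sum_{j\ne0}\rho(S_i[j])\le\eps$, so $X=0$. Thus $\cA\subset\cP_\tau(0,1]$, and nested hearts of bounded t-structures are equal.
\end{proof}

\begin{thm}\label{T:algebraic}
Let $\sigma$ be algebraic and $s<t$. For a net $(\tau_\alpha)$ in $\Stab(\cD)$, the following are equivalent:
\begin{enumerate}
\item $\tau_\alpha\to\sigma$;
\item $\ell^s_{\tau_\alpha}(S_i)\to\ell^s_\sigma(S_i)$ and $\ell^t_{\tau_\alpha}(S_i)\to\ell^t_\sigma(S_i)$ for all $i$;
\item $\int g\,\dd m_{\tau_\alpha,S_i}\to\int g\,\dd m_{\sigma,S_i}$ for all $i$ and all bounded continuous $g$.
\end{enumerate}
In particular, $\dd m$ is an embedding at $\sigma$ for the product of the weak topologies.
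\end{thm}

\begin{proof}
For continuous $g$, the function $\tau\mapsto\int g\,\dd m_{\tau,E}$ is continuous \cite[Thm.~A]{HLR26}. So (1) implies (2).

Assume (2) and fix $i$. Let $\phi$ be the $\sigma$-phase of $S_i$, and put $h(\theta)=\int_0^{\theta-\phi}(e^{tx}-e^{sx})\,\dd x$. The integral of $h$ against a mass measure is a continuous function of $\ell^s$ and $\ell^t$, so $\int h\,\dd m_{\tau_\alpha,S_i}\to0$. Now $h$ vanishes at $\phi$, is strictly decreasing to the left of $\phi$, and is strictly increasing to the right. Hence the mass outside any neighborhood of $\phi$ tends to zero. The total mass converges to $m_\sigma(S_i)$, and (3) follows.

Assume (3). By Lemma~\ref{L:ranks}(1), $\rho^\tau_0(S_i)$ and $\sum_{j\ne0}\rho^\tau_0(S_i[j])$ are integrals of bounded continuous functions against $\dd m_{\tau,S_i}$. So in Lemma~\ref{L:rigid} we have $w\to\min_i\Im Z_\sigma(S_i)>0$ and $\eps\to0$. Eventually, then, $\tau_\alpha$ has heart $\cA$.

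Taking $g=e^{i\pi\theta}$ shows that $Z_{\tau_\alpha}(S_i)\to Z_\sigma(S_i)$. Since $\lvert Z_\sigma(M)\rvert\ge L(M)\min_i\Im Z_\sigma(S_i)$, it follows that $Z_{\tau_\alpha}(M)/Z_\sigma(M)\to1$ uniformly in $0\ne M\in\cA$. The numbers $\phi^\pm(M)$ are the extreme phases of the central charges of subobjects and quotients of $M$, so $\eta_\alpha=\dsl(\sigma,\tau_\alpha)\to0$. For $\sigma$-semistable $M\in\cA$ we then have, uniformly,
\[
m_{\tau_\alpha}(M)\le\lvert Z_{\tau_\alpha}(M)\rvert/\cos(\pi\eta_\alpha)=(1+o(1))\,m_\sigma(M).
\]
The same holds with $\sigma$ and $\tau_\alpha$ exchanged. By the triangle inequality, $d^0(\sigma,\tau_\alpha)\to0$.
\end{proof}

\begin{ex}
Let $\cD$ be the 2-Calabi--Yau category of a finite connected quiver without loops. Up to the $\bC$-action and the braid group action, every point of the distinguished component has the standard heart \cite[\S4]{Ik14}, and so is algebraic. Hence $\dd m$ and $(\ell^s,\ell^t)$ embed this component for the product topologies. The theorem also covers the finite type categories of \cite[Cor.~4.6]{HLR26}, with the weak topology on measures in place of the strong one.
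\end{ex}

\section{Finite dimensional algebras}

In this section $R$ is a finite dimensional $k$-algebra, $\cD=\cD^b(\fmod R)$, and $\sigma$ is algebraic. We keep the notation of Section~\ref{S:algebraic}. By the correspondence of Koenig--Yang \cite[Thm.~6.1]{KY}, $\cA$ is the heart associated to a silting object $\bigoplus_iP_i$. Here the $P_i$ are perfect complexes, and $\Hom(P_i,S_l[j])$ equals $k$ if $(l,j)=(i,0)$ and vanishes otherwise. Let $I_i$ be the image of $P_i$ under the Nakayama functor, so that $\Hom(X,I_i)=\Hom(P_i,X)^*$. Choose non-zero maps $P_i\to S_i\to I_i$, and let $f_i$ be their composite.

The composition factors of $P_i$ have shifts $\ge0$, and those of $I_i$ have shifts $\le0$. So for $\sigma$, the map $H_0(P_i)\to S_i$ is surjective and $S_i\to H_0(I_i)$ is injective. Thus
\begin{equation}\label{E:positive}
\rho^\sigma_0(f_i)=\Im Z_\sigma(S_i)>0.
\end{equation}
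The triangle inequality bounds masses from above. The morphisms $f_i$ bound them from below.

\begin{lem}\label{L:lower}
If $X$ has composition factors $S_{i_a}[j_a]$, then for every pre-stability condition $\tau$ and every $\theta$,
\[
\rho^\tau_\theta(X)\ge\sum_a\rho^\tau_{\theta-j_a}(f_{i_a}).
\]
\end{lem}

\begin{proof}
In \eqref{E:series}, put $Y_a=\Cone(X_a\to X)$. Fix $a$, and write $i=i_a$ and $j=j_a$. The map $P_i[j]\to S_i[j]$ lifts to $X_a$, because $X_{a-1}[1]$ is built from simples with shifts $>j$. The map $S_i[j]\to I_i[j]$ extends along $S_i[j]\to Y_{a-1}$, because $Y_a[-1]$ is built from simples with shifts $<j$. We obtain a factorization
\[
f_i[j]:\ P_i[j]\to X_a\to X\to Y_{a-1}\to I_i[j].
\]
Apply the functor $H_\theta$ for $\tau$, and let $F_a\subset H_\theta(X)$ be the image of $H_\theta(X_a)$. The map $H_\theta(X)\to H_\theta(I_i[j])$ kills $F_{a-1}$, so $\im H_\theta(f_i[j])$ is a subquotient of $F_a/F_{a-1}$. Now sum over $a$.
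\end{proof}

The next lemma says that a bounded family contains only finitely many candidate truncations of a given object.

\begin{lem}\label{L:finite}
Fix $E\in\cD$, a finite set of objects $\cG$, and $N\geq 1$. Consider the exact triangles $X\to E\to Y$ in which $X$ is an iterated extension of at most $N$ objects of $\cG$ and $\Hom(X,Y)=\Hom(X,Y[-1])=0$. Up to isomorphism, only finitely many pairs $(X,Y)$ occur.
\end{lem}

\begin{proof}
Suppose there is an infinite family of pairwise non-isomorphic pairs. For some $e$, all $X$ and $Y$ are represented by complexes of modules in degrees $[-e,e]$. For a simple module $T$ and $j\in\bZ$, the dimensions of $\Hom(X,T[j])$ and $\Hom(T[j],Y)$ are bounded on the family. These are the multiplicities in the minimal projective resolution of $X$ and the minimal injective resolution of $Y$. Passing to an infinite subfamily, we may assume that the terms of both resolutions in degrees $[-e-1,e+1]$ are the same for all members. The differentials between these terms then assign to each member a point of a finite dimensional vector space $V$.

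Choose a Zariski closed subset $W\subset V$ which is minimal among those containing the points of infinitely many members. Let $(X_0,Y_0)$ be one of these members. Each of $\Hom(X,Y_0)$ and $\Hom(X_0,Y)$ is the middle cohomology of a three-term complex of fixed vector spaces, whose matrices are affine functions on $V$. So the non-vanishing of at least one of them is a rank condition, defining a closed subset $W_0\subset V$. The point of $(X_0,Y_0)$ is not in $W_0$. By minimality, only finitely many members have their point in $W\cap W_0$.

Hence some other member satisfies $\Hom(X,Y_0)=\Hom(X_0,Y)=0$. The maps $X\to E$ and $X_0\to E$ then factor through each other. The two factorizations are mutually inverse, because $\Hom(X,Y[-1])=\Hom(X_0,Y_0[-1])=0$. So $(X,Y)\cong(X_0,Y_0)$, a contradiction.
\end{proof}

\begin{thm}\label{T:algebras}
Let $\cV$ be the span of $1$ and $\theta$, or the span of $e^{s\theta}$ and $e^{t\theta}$ with $s<t$. Let $(\tau_\alpha)$ be a net in $\Stab(\cD)$ with $\int g\,\dd m_{\tau_\alpha,E}\to\int g\,\dd m_{\sigma,E}$ for all $g\in\cV$ and $E\in\fd$. Then $\tau_\alpha\to\sigma$.
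\end{thm}

\begin{proof}
Set $s=0$ in the first case. In both cases $\cV$ has a basis $e^{s\theta},h(\theta)e^{s\theta}$ with $h$ continuous and strictly increasing. Write $\tau=\tau_\alpha$ and $r^\tau_i(\theta)=\rho^\tau_\theta(f_i)$.

\medskip\noindent\emph{Step 1: the ranks of the $f_i$.}
The space $\cV$ is translation invariant. By Lemma~\ref{L:ranks}(1), for $g\in\cV$ the integral $\int g(\theta)\rho^\tau_\theta(E)\,\dd\theta$ is the integral of another element of $\cV$ against $\dd m_{\tau,E}$, so it converges to its value at $\sigma$. By Lemma~\ref{L:ranks}(2), so does $\int(g(\theta)+g(\theta+1))\,r^\tau_i(\theta)\,\dd\theta$. The operator $g\mapsto g+g(\cdot+1)$ is invertible on $\cV$. Hence $\int g\,r_i^\tau\,\dd\theta\to\int g\,r_i^\sigma\,\dd\theta$ for all $g\in\cV$.

By \eqref{E:positive}, $r_i^\sigma\neq0$. So there are constants $c,C>0$ such that eventually, for all $i$,
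\begin{equation}\label{E:moments}
\int e^{s\theta}r^\tau_i\,\dd\theta\ge c,\qquad
h(-C)\le\frac{\int h\,e^{s\theta}r^\tau_i\,\dd\theta}{\int e^{s\theta}r^\tau_i\,\dd\theta}\le h(C),\qquad m^s_\tau(S_i)\le C.
\end{equation}

\noindent\emph{Step 2: the HN factors of the $S_i$ are bounded.}
Let $B$ be $\tau$-semistable of phase $\psi$, and let $S_l[j]$ be a composition factor of $B$. By Lemma~\ref{L:lower}, $r_l^\tau$ vanishes outside $[\psi-j-1,\psi-j]$. The middle part of \eqref{E:moments} then gives
\[
\lvert\psi-j\rvert\le C+1 .
\]
The first $\tau$-HN factor of $S_i$ has a non-zero map to $S_i$, so it has a composition factor with $j\le0$. Likewise, the last has a composition factor with $j\ge0$. Therefore every $\tau$-HN factor $B$ of $S_i$ has $\lvert\psi\rvert\le C+1$, and all its composition factors have $\lvert j\rvert\le2C+2$. Integrating Lemma~\ref{L:lower} against $e^{s\theta}$ gives
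\[
c_s\,m^s_\tau(B)\ge c\,e^{-\lvert s\rvert(2C+2)}L(B).
\]
Since $\sum_Bm^s_\tau(B)=m_\tau^s(S_i)\le C$, the total length of these factors is bounded independently of $\alpha$.

\medskip\noindent\emph{Step 3: the $S_i$ are eventually semistable.}
By Step 2 and Lemma~\ref{L:finite}, the $\tau$-truncations $S_i^{\ge\psi}$ fall into finitely many isomorphism classes as $\alpha$ and $\psi$ vary. Applying the lemma again to each of these, we find that the $\tau$-HN factors of $S_i$ do too. Suppose that $S_i$ is not eventually semistable. The factors of one HN filtration are pairwise non-isomorphic, so along a subnet the list of factors $B_1,\dots,B_r$ is constant, with $r\ge2$. Taking the limit of $m^s_\tau(S_i)=\sum_am^s_\tau(B_a)$ contradicts Lemma~\ref{L:strict} for $\sigma$.

So $\dd m_{\tau,S_i}$ is eventually a point mass. Its integrals against $e^{s\theta}$ and $he^{s\theta}$ converge, so its position and weight converge to those of $\dd m_{\sigma,S_i}$. Theorem~\ref{T:algebraic} completes the proof.
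\end{proof}

\subsection*{Consequences for the Thurston map}

\begin{cor}\label{C:thurston}
For $\cD=\cD^b(\fmod R)$, each map $\ell^t:\Stab(\cD)\to\bC^\fd$, and each Thurston map with $\mathfrak e=\fd$ and at least two factors, is an embedding at every algebraic point.

If $R$ is the path algebra of a finite connected acyclic quiver, then these maps are homeomorphisms from $\Stab_{\mathrm K_0}(\cD)$, respectively $\Stab_{\mathrm K_0}(\cD)/\bC$, onto their images. The same holds with $\fs$ in place of $\fd$.
\end{cor}

\begin{proof}
Pointwise convergence of $\ell^t$ is the hypothesis of Theorem~\ref{T:algebras}, with $\cV$ spanned by $1,\theta$ if $t=0$ and by $1,e^{t\theta}$ otherwise. For the Thurston map, let $s<t$ be two of the parameters. By \eqref{E:action}, we may choose $\tau_\alpha$ in its $\bC$-orbit so that $m^s(S_1)$ and $m^t(S_1)$ take the same values as for $\sigma$. Projective convergence then becomes pointwise convergence of $m^s$ and $m^t$, and the theorem applies.

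For a connected acyclic quiver, Otani and Wu \cite{OW} prove that every point of $\Stab_{\mathrm K_0}(\cD)$ is algebraic. Moreover, every object is a direct sum of shifted modules, and every module is semistable when all simple modules have the same phase. So convergence on $\fs$ implies convergence on $\fd$.
\end{proof}

\section{Counterexamples}

Write $\tau_n\rightharpoonup\sigma$ if $\int g\,\dd m_{\tau_n,E}\to\int g\,\dd m_{\sigma,E}$ for all $E\in\fd$ and all continuous $g$. Suppose that this holds while $\tau_n\not\to\sigma$ in $\Stab(\cD)/\bC$. Then, for the product topologies, no product of the maps $\ell^t$ and no Thurston map is an embedding at $\sigma$. Neither is $\dd m$, for the product of the weak topologies.

\subsection{An infinite quiver}
Let $Q$ have vertices $0,1,2,\dots$ and one arrow $0\to l$ for each $l\ge1$. Let $\cD=\cD^b(\rep Q)$, with finite dimensional representations. Denote the simple representations by $S_l$, and define $v:\mathrm K_0(\cD)\to\Lambda=\bZ^2$ by $v(S_0)=(1,0)$ and $v(S_l)=(0,1)$ for $l\ge1$.

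\begin{prop}\label{P:star}
There are $\tau_n\rightharpoonup\sigma$ in $\Stab_\Lambda(\cD)$ such that $\phi^+(S_0)-\phi^-(S_0)$ equals $\frac12$ for every $\tau_n$ and $0$ for $\sigma$.
\end{prop}

\begin{proof}
For $n\ge1$, let $0\to S_n\to A_n\to S_0\to0$ be the non-split extension. Each of the collections
\[
\{S_0\}\cup\{S_l[-1]:l\neq0\},\qquad\{S_n[1],A_n\}\cup\{S_l[-1]:l\ne0,n\}
\]
consists of exceptional objects and generates $\cD$. The only non-zero graded morphisms between distinct members of a collection go from $S_n[1]$ to $A_n$ in degree $1$, and from $S_0$ or $A_n$ to $S_l[-1]$ in degree $2$. So each collection is the set of simple objects of a finite length heart; apply \cite[Lem.~3.14]{Mac} to the finite subquivers and take the union.

Define $\sigma$ by giving all members of the first collection mass $1$ and phase $0$. Define $\tau_n$ by doing the same for the second, except that $A_n$ has mass $1/n$ and phase $\frac12$. In both cases $Z(S_l)=-1$ for all $l\ge1$, so $Z$ factors through $v$. The support property holds because $Z$ has no non-trivial zero on the cone spanned by the two classes of simple objects.

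Let $M$ be a representation of dimension vector $(d_l)$, and take $n$ so large that $d_n=0$. Then $M$ has the subobject $M'=\bigoplus_{l\ge1}S_l^{d_l}$ with quotient $S_0^{d_0}$, and these have $\sigma$-phases $1$ and $0$. Using the triangle $A_n\to S_0\to S_n[1]$, we obtain a filtration of $M$ with factors $M'$, $A_n^{d_0}$, $S_n[1]^{d_0}$, of $\tau_n$-phases $1,\frac12,0$. Hence
\[
\dd m_{\tau_n,M}=\dd m_{\sigma,M}+\tfrac{d_0}{n}\,\delta_{1/2}.
\]
Every object of $\cD$ is a sum of shifted representations, and both claims follow.
\end{proof}

\begin{rem}
Restricting to one connected component does not save the conjecture. The following is a variant of \cite[Prop.~3.10]{HLR26} with the support property. Let $\cD=\bigoplus_{n\ge1}\cD^b(k)$, with generators $E_n$, and put $v(E_n)=(1,n)$. For $\lambda\in\bC\setminus\bZ_{>0}$, any choice of logarithms of $Z(E_n)=n-\lambda$ defines a point of $\Stab_{\bZ^2}(\cD)$. Continuing the logarithms along a path of $\lambda$'s gives a continuous path. Start from $\sigma$ with $\lambda=0$, and follow a loop winding once around $n$ and around no other positive integer. The endpoint $\tau_n$ differs from $\sigma$ only in that the phase of $E_n$ has changed by $2$.
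\end{rem}

\subsection{A category with a classical generator}
The next example resembles sheaves on a curve, except that the heart can be changed at a single point.

\begin{prop}\label{P:generator}
There are a category $\cD$ with a classical generator, a lattice $\Lambda=\bZ^2$, and $\sigma,\tau_n\in\Stab_\Lambda(\cD)$ with a common central charge, such that:
\begin{enumerate}
\item for each $E$, we have $\dd m_{\tau_n,E}=\dd m_{\sigma,E}$ for all but finitely many $n$;
\item $d(\sigma,z\cdot\tau_n)\ge1$ for all $n$ and all $z\in\bC$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Two hearts sharing a generator.}
Let $\fmod R$ be the category of representations of $1\to2\to3$ in which the composite is zero. The algebra $R$ has global dimension two, so its Nakayama functor $\nu$ is an autoequivalence of $\cD^b(\fmod R)$. The injective module $G=\nu R=I_1\oplus I_2\oplus I_3$ is a classical generator, and it lies in both $\fmod R$ and $\nu(\fmod R)$. The dimension vectors of $I_1,I_2,I_3$ are $(1,0,0)$, $(1,1,0)$, $(0,1,1)$. Applying $\nu$ to the projective resolutions of the simple modules gives
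\[
\nu S_1=[I_3\to I_2\to I_1]\cong S_3[2],\qquad\nu S_2=[I_3\to I_2],\qquad\nu S_3=I_3 .
\]
Let $\gamma:\mathrm K_0(\fmod R)\to\bZ$ take the values $2,1,1$ on $S_1,S_2,S_3$. It takes the values $1,1,2$ on $\nu S_1,\nu S_2,\nu S_3$. So $\gamma$ is positive on the non-zero objects of both hearts.

\medskip\noindent\emph{The category.}
We use the natural stable $\infty$-categorical enhancements. Recall that a fiber product along t-exact functors has a componentwise t-structure, whose heart is the fiber product of the hearts. Let $K=k(\bP^1)$. For $Y$ a non-empty open subset of $\bP^1$, or the spectrum of one of its local rings, put
\[
\cC(Y)=\Perf(\cO_Y\otimes R),\qquad \cD(Y)=\cC(Y)\times_{\cC(\Spec K)}\Perf(K),
\]
where $\Perf(K)\to\cC(\Spec K)$ is $V\mapsto V\otimes_kG$. An object of $\cD(Y)$ is a pair $(F,V)$ with an identification of the generic fiber of $F$ with $V\otimes G$. Our category is $\cD=\cD(\bP^1)$.

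Since $Y$ is regular, $\cC(Y)$ is the bounded derived category of coherent $\cO_Y\otimes R$-modules. It has a \emph{standard} t-structure and a \emph{twisted} one, the image of the first under $\nu$. Passing to the generic fiber is t-exact for both, and so is $V\mapsto V\otimes G$. Thus $\cD(Y)$ also has standard and twisted bounded t-structures, with noetherian hearts.

For a closed point $x$, let $U=\bP^1\setminus\{x\}$ and $Y_x=\Spec\cO_{\bP^1,x}$. Zariski descent, in the limit over the neighborhoods of $x$, gives $\cC(\bP^1)=\cC(U)\times_{\cC(\Spec K)}\cC(Y_x)$. Hence
\[
\cD=\cD(U)\times_{\Perf(K)}\cD(Y_x).
\]
Let $\cA$ be the standard heart of $\cD$. Let $\cA_x$ be the heart which is standard on $U$ and twisted on $Y_x$. Both are noetherian.

\medskip\noindent\emph{The generator.}
Define $\iota:\Perf(\bP^1)\to\cD$ by $\iota(N)=(N\otimes G,N_K)$. The thick subcategory $\cT$ generated by $\iota(\cO\oplus\cO(1))$ contains the image of $\iota$, and in particular each $(k(x)\otimes G,0)$. Since $G$ is a generator, $\cT$ contains each $(k(x)\otimes S_i,0)$, and so every object of $\cA$ with $V=0$. For any $(F,V)\in\cA$, clearing denominators gives a vector bundle $N$ and a map $\iota(N)\to(F,V)$ which is an isomorphism on $V$. Its kernel and cokernel lie in $\cT$. So $\cT=\cD$.

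\medskip\noindent\emph{The stability conditions.}
Put $\rk(F,V)=\chi(V)$ and $\deg(F,V)=\gamma(\mathbf R\Gamma(\bP^1,F))$. Let $v=(\rk,\deg)$ and $Z=-\deg+i\rk$. If $(F,0)$ lies in $\cA$ or $\cA_x$, then $F$ has finite support, and $\mathbf R\Gamma(F)$ is the sum of an object of $\fmod R$ and an object of $\nu(\fmod R)$. So $Z$ is a stability function on both hearts. A stability function with discrete imaginary part on a noetherian heart has the HN property \cite[Prop.~4.10]{MS}. We obtain $\sigma=(Z,\cA)$ and $\tau_x=(Z,\cA_x)$. The support property holds because $\lvert Z\rvert=\lVert v\rVert$.

Let $E=(F,V)\in\cA$ be $\sigma$-semistable. For all but finitely many $x$, the stalk $F_x$ is identified with $V_x\otimes G$ for an $\cO_{\bP^1,x}$-lattice $V_x\subset V$. For such $x$ we have $E\in\cA_x$, and we claim that $E$ is $\tau_x$-semistable. This is clear if $\rk E=0$. Otherwise, let $E'=(F',V')$ be a non-zero subobject of $E$ in $\cA_x$. Then $\nu^{-1}F'_x$ is a submodule of $V_x\otimes R$ with generic fiber $V'\otimes R$, so it lies in $(V'\cap V_x)\otimes R$. Let $E''$ agree with $E'$ on $U$ and have stalk $(V'\cap V_x)\otimes G$ at $x$. Then $E'\subset E''$ in $\cA_x$ with quotient of rank zero, and $E''$ is a subobject of $E$ in $\cA$. Hence
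\[
\arg Z(E')\le\arg Z(E'')\le\arg Z(E),
\]
which proves the claim.

So the $\sigma$-HN filtration of any object is its $\tau_x$-HN filtration for all but finitely many $x$. This gives (1) for any sequence of distinct points $x_n$. The object $(k(y)\otimes S_3,0)$ has $\sigma$-phase $1$. Its $\tau_x$-phase is $1$ if $y\neq x$, and is $-1$ if $y=x$, because $S_3[2]=\nu S_1$. This gives (2).
\end{proof}

\subsection{A ruled surface}
Let $X$ be Mumford's ruled surface over $\bC$ \cite[Ch.~I, \S10]{Har}. Its N\'eron--Severi group has a basis $\xi,f$ with $\xi^2=f^2=0$ and $\xi\cdot f=1$. The class $\xi$ has positive degree on every curve, and $\xi+\eps f$ is ample for $\eps>0$. Write $\mathrm{ch}=(r,a\xi+bf,c)$; all four coordinates are integers. For $\eps\ge0$, put
\[
Z_\eps=r-c+i(b+\eps a).
\]
For $\eps>0$, let $\cF_\eps$ consist of the torsion-free sheaves whose HN slopes for $\xi+\eps f$ are all $\le0$. Let $\cT_\eps$ be the corresponding torsion class, and $\cA_\eps=\langle\cF_\eps[1],\cT_\eps\rangle$. The pairs $\sigma_\eps=(Z_\eps,\cA_\eps)$ form a continuous path of stability conditions with the support property for the numerical Grothendieck group. Indeed, after rescaling the imaginary part, they are the standard stability conditions for the ample classes $\eps^{-1/2}(\xi+\eps f)$; see \cite{AB} and \cite[Thm.~6.10]{MS}.

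Z.~Li \cite{Li} constructs a stability condition with central charge $Z_0$ as a counterexample to the mass--Hom bound conjecture. He observes that it is at infinite distance from the $\sigma_\eps$, although $Z_\eps\to Z_0$. What we add is the convergence of all mass measures. For this purpose we construct the limit from a different heart.

\begin{prop}\label{P:surface}
There is a stability condition $\sigma_0$ on $\cD^b(X)$, with the support property for a lattice of rank two, such that $\sigma_\eps\rightharpoonup\sigma_0$ as $\eps\to0$, while $d(\sigma_0,z\cdot\sigma_\eps)=\infty$ for all $\eps>0$ and $z\in\bC$.
\end{prop}

\begin{proof}
The Bogomolov inequality $2rc\le(a\xi+bf)^2$ holds for torsion-free sheaves which are slope semistable for the nef class $\xi$ \cite[Thm.~5.1]{GKP}. This has the following consequence.
\begin{itemize}
\item[$(\ast)$] Let $F\ne0$ be torsion-free with $b(F)=0$. If $F$ lies in all $\cF_\eps$, or in all $\cT_\eps$, then $\Re Z_\eps(F)>0$.
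\end{itemize}
Indeed, letting $\eps\to0$ shows that $F$ is $\xi$-semistable, so $c(F)\le0$.

\medskip\noindent\emph{Step 1: the heart $\cB=\cP_{\sigma_\eps}(\frac12,\frac32]$ is independent of $\eps>0$.}
Suppose $\dsl(\sigma_\eps,\sigma_{\eps'})<\frac1{10}$. Let $E$ be $\sigma_\eps$-semistable of phase $\phi>\frac12$, and suppose that its $\sigma_{\eps'}$-truncation $E'=E^{\le1/2}$ is non-zero. Then $\phi<\frac35$, and both $E'$ and $E^{>1/2}$ lie in $\cP_{\sigma_\eps}(\frac3{10},\frac45)$. So $E'$ is a quotient of $E$ in $\cA_\eps$, whence $\Re Z_\eps(E')<0$. But $\Re Z_\eps(E')=\Re Z_{\eps'}(E')\ge0$. Thus $\cP_{\sigma_\eps}(>\frac12)\subset\cP_{\sigma_{\eps'}}(>\frac12)$, and we conclude by symmetry and connectedness.

\medskip\noindent\emph{Step 2: construction of $\sigma_0$.}
We claim that $-iZ_0$ is a stability function on $\cB$. A non-zero object of $\cB$ with $r=c$ has the form $F[1]$, where $F$ is semistable of phase $\frac12$ for every $\sigma_\eps$. We must show that $b(F)>0$. Letting $\eps\to0$ gives $b(\mathcal H^0F)\ge0\ge b(\mathcal H^{-1}F)$. So if $b(F)\le0$, both numbers vanish. By $(\ast)$, a non-zero subobject $\mathcal H^{-1}F[1]\subset F$ would have phase $>\frac12$. Hence $F$ is a sheaf.

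The torsion subsheaf $T\subset F$ and the quotient $F/T$ both have $b\ge0$, so $b(T)=0$. As $\xi$ is positive on curves, $T$ is zero-dimensional. A non-zero such sheaf has phase $1$, so $T=0$. Now $(\ast)$ gives $\Re Z_\eps(F)>0$, a contradiction.

The heart $\cB$ is noetherian, since $Z_1$ takes values in $\bZ[i]$ \cite[Prop.~5.0.1]{AP}. By \cite[Prop.~4.10]{MS} again, we obtain $\sigma_0$ with central charge $Z_0$ and $\cP_{\sigma_0}(\frac12,\frac32]=\cB$. It has the support property for $v=Z_0:\mathrm K_0(X)\to\bZ[i]$.

\medskip\noindent\emph{Step 3: convergence of mass measures.}
Taking cohomology with respect to $\cB$, we may assume that $E\in\cB$. For $\frac12<\theta<\frac32$ and $\eps\ge0$, the truncation $E^{>\theta}$ realizes the maximum in
\[
\rho_\theta^{\sigma_\eps}(E)=\max_{A\subset E\text{ in }\cB}\Im\big(e^{-i\pi\theta}Z_\eps(A)\big).
\]
As a function of $\eps\in[0,1]$, this is a finite-valued supremum of affine functions. It is therefore convex and lower semicontinuous. So it is continuous, and bounded above by the larger of its endpoint values. Furthermore,
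\[
\rho^{\sigma_\eps}_{\theta-1}(E)=\rho^{\sigma_\eps}_\theta(E)-\Im\big(e^{-i\pi\theta}Z_\eps(E)\big),
\]
and the ranks of $E$ vanish outside $(-\frac12,\frac32)$. By Lemma~\ref{L:ranks}(3) and dominated convergence, $m^t_{\sigma_\eps}(E)\to m^t_{\sigma_0}(E)$ for all $t$. The measures are supported in $[\frac12,\frac32]$, where the exponentials span a dense subspace of the continuous functions. So $\sigma_\eps\rightharpoonup\sigma_0$.

\medskip\noindent\emph{Step 4: the distance.}
For $n\ge1$, let $N_n$ be a line bundle of class $n\xi$. It lies in every $\cA_\eps$, and $Z_\eps(N_n)=1+i\eps n$. By Step 1, its truncation $F=N_n^{>1/2}$ is independent of $\eps$. As a subobject of $N_n$ in $\cA_\eps$, it is a torsion-free sheaf in $\cT_\eps$, with $0\le b(F)+\eps a(F)\le\eps n$. So $b(F)=0$, and $(\ast)$ forces $F=0$. Thus $N_n\in\cP_{\sigma_\eps}(0,\frac12]$, and
\[
\eps n\le m_{\sigma_\eps}(N_n)\le1+\eps n .
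\]
By Step 3, $m_{\sigma_0}(N_n)\le1$. Letting $n\to\infty$ shows that $d^0(\sigma_0,z\cdot\sigma_\eps)=\infty$.
\end{proof}

The three examples show that no two of the following conditions suffice for an embedding: a fixed support lattice, finite dimensional graded Hom spaces, and a classical generator. Our arguments leave the following open.

\begin{quest}\label{Q:open}
If $\cD$ is smooth and proper and $\Lambda$ is fixed, is the restriction of $\dd m$ to $\Stab_\Lambda(\cD)$ an embedding, for the product of the weak topologies, at points with dense phases? Does Theorem~\ref{T:algebras} hold for the 2-Calabi--Yau category of every quiver, where the objects $P_i$ and $I_i$ are not available?
\end{quest}

\begin{thebibliography}{DHKK}

\bibitem[AB]{AB} D.~Arcara and A.~Bertram, \emph{Bridgeland-stable moduli spaces for $K$-trivial surfaces}, J. Eur. Math. Soc. \textbf{15} (2013), 1--38.

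\bibitem[AP]{AP} D.~Abramovich and A.~Polishchuk, \emph{Sheaves of t-structures and valuative criteria for stable complexes}, J. Reine Angew. Math. \textbf{590} (2006), 89--130.

\bibitem[BDL]{BDL} A.~Bapat, A.~Deopurkar and A.~M.~Licata, \emph{A Thurston compactification of the space of stability conditions}, arXiv:2011.07908.

\bibitem[Br]{Br07} T.~Bridgeland, \emph{Stability conditions on triangulated categories}, Ann. of Math. (2) \textbf{166} (2007), 317--345.

\bibitem[CL]{CL} J.~Chuang and A.~Lazarev, \emph{Rank functions on triangulated categories}, J. Reine Angew. Math. \textbf{781} (2021), 127--164.

\bibitem[De]{Deo} A.~Deopurkar, \emph{The Thurston compactification of the stability manifold of a generic analytic K3 surface}, arXiv:2505.14991.

\bibitem[DHKK]{DHKK} G.~Dimitrov, F.~Haiden, L.~Katzarkov and M.~Kontsevich, \emph{Dynamical systems and categories}, Contemp. Math. \textbf{621} (2014), 133--170.

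\bibitem[GKP]{GKP} D.~Greb, S.~Kebekus and T.~Peternell, \emph{Movable curves and semistable sheaves}, Int. Math. Res. Not. (2016), no.~2, 536--570.

\bibitem[Ha]{Har} R.~Hartshorne, \emph{Ample subvarieties of algebraic varieties}, Lecture Notes in Math. 156, Springer, 1970.

\bibitem[HLR1]{HLR25} D.~Halpern-Leistner and A.-A.~Robotis, \emph{The space of augmented stability conditions}, arXiv:2501.00710.

\bibitem[HLR2]{HLR26} D.~Halpern-Leistner and A.-A.~Robotis, \emph{Properties of deformed mass and phase functions}, arXiv:2606.00396.

\bibitem[Ik1]{Ik14} A.~Ikeda, \emph{Stability conditions for preprojective algebras and root systems of Kac--Moody Lie algebras}, arXiv:1402.1392.

\bibitem[Ik2]{Ik21} A.~Ikeda, \emph{Mass growth of objects and categorical entropy}, Nagoya Math. J. \textbf{244} (2021), 136--157.

\bibitem[KKO]{KKO} K.~Kikuta, N.~Koseki and G.~Ouchi, \emph{Thurston compactifications of spaces of stability conditions on curves}, Trans. Amer. Math. Soc. (2024), doi:10.1090/tran/9104.

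\bibitem[KY]{KY} S.~Koenig and D.~Yang, \emph{Silting objects, simple-minded collections, t-structures and co-t-structures for finite-dimensional algebras}, Doc. Math. \textbf{19} (2014), 403--438.

\bibitem[Li]{Li} Z.~Li, \emph{A counterexample to the mass-Hom bound conjecture}, arXiv:2612.34546.

\bibitem[Ma]{Mac} E.~Macr\`i, \emph{Stability conditions on curves}, Math. Res. Lett. \textbf{14} (2007), 657--672.

\bibitem[MS]{MS} E.~Macr\`i and B.~Schmidt, \emph{Lectures on Bridgeland stability}, in Moduli of curves, Lect. Notes Unione Mat. Ital. 21, Springer, 2017, 139--211.

\bibitem[OW]{OW} T.~Otani and D.~Wu, \emph{Stability conditions and algebraic hearts for acyclic quivers}, arXiv:2510.08961.

\end{thebibliography}

\end{document}
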